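\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}
\definecolor{darkblue}{rgb}{0.0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\row}{\mathsf{Row}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathrm{Ind}}
\newcommand{\In}{\mathrm{In}}
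\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Bool}{\mathbb{B}}
\newcommand{\La}{\mathrm{La}^*}
\newcommand{\width}{\mathrm{width}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Boolean Tilings from Rowmotion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rowmotion on a semidistrim lattice compares two bijections between the lattice and the independent sets of its Galois graph. We place these bijections at opposite corners of a cube of bijections, and we prove that the cube can be chosen monotone whenever the lattice is congruence uniform.

It follows that every congruence uniform lattice has a fractional tiling by induced Boolean lattices, in which an element with $d$ lower covers contributes tiles of rank $d$. Consequently, all forbidden-subposet theorems for Boolean lattices, beginning with those of Sperner and Erd\H{o}s, transfer to distributive lattices, to quotients of weak orders, and to finite lattices of torsion classes. We also prove a sharp variance inequality for order-preserving functions on congruence uniform lattices and a sharp LYM inequality for posets of regions of simplicial arrangements.
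\end{abstract}
\maketitle

\section{Introduction}

All posets below are finite. Defant and Williams \cite{DW} introduced \emph{semidistrim} lattices in order to treat semidistributive and trim lattices together. An element $x$ of such a lattice $L$ can be recovered from the set $\D_L(x)$ of labels of its lower covers, or from the set $\U_L(x)$ of labels of its upper covers. Both maps are bijections from $L$ to the independent sets of the \emph{Galois graph} $G_L$, and \emph{rowmotion} is the composite $\U_L^{-1}\circ\D_L$. This extends constructions of Barnard \cite{Barnard} and of Thomas and Williams \cite{TW}.

Many of the examples behind this theory are \emph{congruence uniform}, meaning that they can be built from a point by doubling intervals. This is true of
\begin{itemize}
\item distributive lattices;
\item weak orders of finite Coxeter groups \cite{CLM}, along with their intervals and quotients, such as Cambrian and $\nu$-Tamari lattices;
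\item Grid-Tamari lattices \cite{McConville};
\item finite lattices of torsion classes of finite-dimensional algebras \cite{DIRRT}.
\end{itemize}
Such lattices are rarely graded, so the usual tools of Sperner theory do not apply to them. We will show that the mechanism behind rowmotion can replace those tools: it covers the lattice evenly by Boolean lattices.

\subsection{Interpolating rowmotion}
After collecting background in \Cref{sec:background}, we define in \Cref{sec:interpolations} an \emph{interpolation} of rowmotion. This is a family of bijections $\Phi_R\colon\I(G_L)\to L$, one for each set $R$ of join-irreducible elements, whose two extreme members are $\D_L^{-1}$ and $\U_L^{-1}$. We prove that every semidistrim lattice has one.

An interpolation is \emph{monotone} if adding a label $j$ to $R$ moves $\Phi_R(I)$ down when $j\in I$ and weakly up when $j\notin I$. In \Cref{sec:monotone}, we construct a monotone interpolation on every congruence uniform lattice (\Cref{thm:monotone}). We also exhibit a trim lattice that has none.

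\subsection{Boolean tilings and Sperner theorems}
\Cref{sec:tilings} contains the main result (\Cref{thm:tiling}). Write $d(x)$ for the number of lower covers of $x$. If $L$ is congruence uniform, then each $x\in L$ gives rise to a family of induced Boolean subposets of rank $d(x)$, and together these families cover every element of $L$ equally often. Upper bounds for Boolean lattices can therefore be averaged to give upper bounds for $L$. For instance, Sperner's theorem \cite{Sperner} becomes
\begin{equation}\label{eq:intro}
\width(L)\leq\sum_{x\in L}\frac{1}{2^{d(x)}}\binom{d(x)}{\lfloor d(x)/2\rfloor}.
\end{equation}
The same holds for Erd\H{o}s's theorem on families without long chains, for the Littlewood--Offord inequality \cite{Erdos}, and for the theorem of Methuku and P\'alv\"olgyi on forbidden induced subposets \cite{MP}.

The closest earlier result that we know is due to Kahn and Saks \cite{KS}. Proving a conjecture of Faigle and Sands, they showed that distributive lattices have width $o(|L|)$. That statement is false for congruence uniform lattices (\Cref{ex:trees}). However, \eqref{eq:intro} shows that it can fail only when a positive proportion of the elements have boundedly many lower covers. Our bound does not imply the theorem of Kahn and Saks, but it appears to be new even for distributive lattices. Falgas-Ravry \cite{FR} studied a different Sperner problem for independent sets, in which they are ordered by inclusion.

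In \Cref{sec:statistics}, we bound the total increase of an order-preserving function along the cover relations of a congruence uniform lattice. Equivalently, we bound a weighted measure of how far the function falls under rowmotion. Equality holds for the rank function of a Boolean lattice.

\Cref{sec:polytopes} is independent of the others. It treats posets whose Hasse diagrams are graphs of simple polytopes, including posets of regions of simplicial arrangements, which need not be congruence uniform. For these we obtain Sperner's bound with its exact constant.

\subsection{Further directions}
The natural goal is \eqref{eq:intro} for all semidistrim lattices, and we do not reach it. \Cref{prop:counterexample} shows that our method cannot reach it without modification. We record this and related problems in \Cref{sec:further}.

\section{Background}\label{sec:background}

\subsection{Posets and lattices}
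We write $x\lessdot y$ when $y$ covers $x$, and we let $E(P)$ be the set of cover relations of a poset $P$. The numbers of lower and upper covers of $x$ are $d(x)$ and $u(x)$. The \defn{width} of $P$ is the largest size of an antichain. An \defn{induced copy} of $Q$ in $P$ is a subset of $P$ that is isomorphic to $Q$ under the order inherited from $P$. The Boolean lattice of rank $n$ is $\Bool_n$, and $\sd$ denotes symmetric difference.

For a lattice $L$, let $\J_L$ and $\M_L$ be the sets of join-irreducible and meet-irreducible elements. The unique lower cover of $j\in\J_L$ is $j_*$, and the unique upper cover of $m\in\M_L$ is $m^*$.

\subsection{Semidistrim lattices}
We will not need the recursive definition of a semidistrim lattice, only the facts in \Cref{thm:DW} below. Semidistributive lattices and trim lattices are semidistrim \cite[Theorem~6.2]{DW}. A semidistrim lattice $L$ has exactly one bijection $\kappa_L\colon\J_L\to\M_L$ such that
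\begin{equation}\label{eq:pairing}
j_*\leq\kappa_L(j),\qquad j\leq\kappa_L(j)^*,\qquad j\not\leq\kappa_L(j)
\end{equation}
for all $j\in\J_L$ \cite[Definition~3.2, Lemma~3.3]{DW}. Its \defn{Galois graph} $G_L$ has vertex set $\J_L$, with an edge $j\to j'$ if $j\neq j'$ and $j\not\leq\kappa_L(j')$. We write $\In(j)$ and $\Out(j)$ for the sets of in-neighbors and out-neighbors of $j$, and $\I(G_L)$ for the collection of independent sets. For an interval $C=[a,b]$, put
\[\J_L(C)=\{j\in\J_L: j\leq b\text{ and }a\leq\kappa_L(j)\}.\]

\begin{theorem}[\cite{DW}]\label{thm:DW}
Let $L$ be a semidistrim lattice.
\begin{enumerate}[(a)]
\item There are bijections $\D_L,\U_L\colon L\to\I(G_L)$ with $x=\bigvee\D_L(x)=\bigwedge\kappa_L(\U_L(x))$. Moreover, $|\D_L(x)|=d(x)$ and $|\U_L(x)|=u(x)$.
\item Every interval $C=[a,b]$ of $L$ is semidistrim. The map $j\mapsto a\vee j$ is an isomorphism from the subgraph of $G_L$ induced on $\J_L(C)$ to $G_C$, and $\kappa_C(a\vee j)=b\wedge\kappa_L(j)$.
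\item If $|L|>1$, then there is $j_0\in\J_L$ with $L=[\hat0,\kappa_L(j_0)]\sqcup[j_0,\hat1]$. No independent set meets both $\In(j_0)$ and $\Out(j_0)$.
\end{enumerate}
\end{theorem}

For (a), see Lemma~5.2 and Theorems~5.6 and~6.4 of \cite{DW}. Part (b) is Theorem~7.8 with Corollaries~7.9 and~7.10. Part (c) follows from Definition~4.1 and Propositions~3.4, 3.6 and~3.7. \defn{Rowmotion} is the bijection $\row_L=\U_L^{-1}\circ\D_L$.

We use (b) to identify $\J_C$ with $\J_L(C)$. This is harmless: for $y\in C$ and $j\in\J_L(C)$, we have
\begin{equation}\label{eq:interval}
a\vee j\leq y\iff j\leq y\qquad\text{and}\qquad y\leq\kappa_C(a\vee j)\iff y\leq\kappa_L(j).
\end{equation}

\subsection{Congruence uniform lattices}
Let $C=[a,b]$ be an interval in a lattice $K$. The \defn{doubling} $K[C]$ has ground set $(K\setminus C)\sqcup(C\times\{0,1\})$. Let $\pi\colon K[C]\to K$ be the projection. We declare $z\leq z'$ if $\pi(z)\leq\pi(z')$, except when $z\in C\times\{1\}$ and $z'\in C\times\{0\}$. The result is a lattice.

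A lattice is \defn{congruence uniform} if it can be obtained from the one-element lattice by a sequence of interval doublings. By a theorem of Day \cite{Day}, these are the finite bounded homomorphic images of free lattices. They are semidistributive, and their sublattices and quotients are again congruence uniform; see \cite[Chapter~II]{FJN}.

For $\epsilon\in\{0,1\}$, define $\lambda_\epsilon\colon K\to K[C]$ by $\lambda_\epsilon(x)=(x,\epsilon)$ if $x\in C$, and $\lambda_\epsilon(x)=x$ otherwise. Directly from the definition,
\begin{gather}
\lambda_0(x)\leq z\iff x\leq\pi(z),\qquad z\leq\lambda_1(x)\iff\pi(z)\leq x,\label{eq:adjoint}\\
x\leq y\text{ and }\epsilon\leq\epsilon'\implies\lambda_\epsilon(x)\leq\lambda_{\epsilon'}(y),\label{eq:lift}\\
K[C]=\lambda_\epsilon(K)\sqcup\lambda_{1-\epsilon}(C)\quad\text{for each }\epsilon\in\{0,1\}.\label{eq:split}
\end{gather}
The next two lemmas are standard, but we prove them in the form we need.

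\begin{lemma}\label{lem:covers}
The cover relations of $K[C]$ are the following:
\begin{itemize}
\item $(x,0)\lessdot(x,1)$ for $x\in C$;
\item $(x,\epsilon)\lessdot(y,\epsilon)$ for $x\lessdot y$ in $C$ and $\epsilon\in\{0,1\}$;
\item $\lambda_1(x)\lessdot\lambda_0(y)$ for $x\lessdot y$ in $K$ with $\{x,y\}\not\subseteq C$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $z<z'$, and let $x=\pi(z)$ and $y=\pi(z')$. If $x=y$, then we have a cover of the first kind. If $x<w<y$ for some $w$, then a lift of $w$ lies strictly between $z$ and $z'$: take $\lambda_1(w)$ if $z\in C\times\{1\}$, and $\lambda_0(w)$ otherwise. Finally, if $x\lessdot y$, then $z\lessdot z'$ exactly when no other lift of $x$ or $y$ lies between them. This gives the last two kinds.
\end{proof}

\begin{lemma}\label{lem:labels}
Let $K$ be congruence uniform, let $L=K[C]$ with $C=[a,b]$, and let $j=(a,1)$. Then $\J_L=\lambda_0(\J_K)\sqcup\{j\}$ and $\kappa_L(j)=(b,0)$. Identify each $i\in\J_K$ with $\lambda_0(i)$. Then for all $z\in L$,
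\begin{equation}\label{eq:old}
i\leq z\iff i\leq\pi(z)\qquad\text{and}\qquad z\leq\kappa_L(i)\iff\pi(z)\leq\kappa_K(i).
\end{equation}
The graph $G_K$ is obtained from $G_L$ by deleting $j$, and $\J_K(C)$ is the set of its vertices that are not adjacent to $j$.
\end{lemma}

\begin{proof}
By \Cref{lem:covers}, $\pi$ maps the lower covers of $\lambda_0(y)$ bijectively to those of $y$. For $y\in C$, the element $(y,1)$ has one more lower cover than $y$ has in $C$. This gives the description of $\J_L$. Dually, $\M_L=\lambda_1(\M_K)\sqcup\{(b,0)\}$.

Consider the bijection that sends $j$ to $(b,0)$ and $\lambda_0(i)$ to $\lambda_1(\kappa_K(i))$. It satisfies \eqref{eq:pairing} at $j$ because $j_*=(a,0)$ and $(b,0)^*=(b,1)$. It satisfies \eqref{eq:pairing} at $\lambda_0(i)$ by \eqref{eq:adjoint}, since $\lambda_0(i)_*$ projects to $i_*$ and $\lambda_1(\kappa_K(i))^*$ projects to $\kappa_K(i)^*$. Hence this bijection is $\kappa_L$, and \eqref{eq:old} is a case of \eqref{eq:adjoint}.

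It follows from \eqref{eq:old} that $G_L$ and $G_K$ have the same edges on $\J_K$. It also follows that $i\to j$ if and only if $i\not\leq b$, and that $j\to i$ if and only if $a\not\leq\kappa_K(i)$.
\end{proof}

\section{Interpolations of Rowmotion}\label{sec:interpolations}

Throughout this section, $L$ is semidistrim. The set $B$ in the next definition should be viewed as a list of requests. Each label in $B$ asks to lie below the output, and the requests concerning $I$ are binding.

\begin{definition}\label{def:interpolation}
An \defn{interpolation} on $L$ is a map $\Psi\colon\I(G_L)\times2^{\J_L}\to L$ with the following properties.
\begin{enumerate}[({I}1)]
\item Let $i\in I$. If $i\in B$, then $i\leq\Psi(I,B)$. If $i\notin B$, then $\Psi(I,B)\leq\kappa_L(i)$.
\item For every $R\subseteq\J_L$, the map $\Phi_R\colon\I(G_L)\to L$ given by $\Phi_R(I)=\Psi(I,I\sd R)$ is a bijection.
\end{enumerate}
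It is \defn{monotone} if $\Psi(I,B)\leq\Psi(I,B')$ whenever $B\subseteq B'$.
\end{definition}

The name is explained by the following observation.

\begin{proposition}\label{prop:ends}
Every interpolation satisfies $\Phi_\emptyset=\D_L^{-1}$ and $\Phi_{\J_L}=\U_L^{-1}$. In particular, $\row_L=\Phi_{\J_L}\circ\Phi_\emptyset^{-1}$.
\end{proposition}

\begin{proof}
By (I1), we have $\Phi_\emptyset(I)=\Psi(I,I)\geq\bigvee I$. Thus the permutation $\Phi_\emptyset\circ\D_L$ of $L$ moves every element weakly up, so it is the identity. Likewise, $\Phi_{\J_L}(I)\leq\bigwedge\kappa_L(I)$, so $\Phi_{\J_L}\circ\U_L$ is the identity.
\end{proof}

\begin{proposition}\label{prop:exists}
Every semidistrim lattice has an interpolation.
\end{proposition}

\begin{proof}
We use induction on $|L|$, the case $|L|=1$ being trivial. Take $j_0$ as in \Cref{thm:DW}(c), and let $L_0=[\hat0,\kappa_L(j_0)]$ and $L^0=[j_0,\hat1]$. Then
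\[\J_L(L_0)=\J_L\setminus(\{j_0\}\cup\In(j_0))\quad\text{and}\quad\J_L(L^0)=\J_L\setminus(\{j_0\}\cup\Out(j_0)).\]
Assign to each pair $(I,B)$ one of these two intervals, $A$, as follows. If $I$ meets $\In(j_0)$, take $A=L^0$. If $I$ meets $\Out(j_0)$, take $A=L_0$. If $I$ meets neither set, take $A=L^0$ when $j_0\in B$ and $A=L_0$ otherwise. In every case $I\setminus\{j_0\}\subseteq\J_L(A)$. Using an interpolation $\Psi_A$ on $A$, set
\[\Psi(I,B)=\Psi_A\bigl(I\setminus\{j_0\},\,B\cap\J_L(A)\bigr).\]
Property (I1) holds for $i=j_0$ by the choice of $A$, and for $i\neq j_0$ by \eqref{eq:interval}.

Now fix $R$ and $A\in\{L_0,L^0\}$, and let $I'\in\I(G_A)$. We claim that exactly one $I\in\I(G_L)$ has $I\setminus\{j_0\}=I'$ and has $(I,I\sd R)$ assigned to $A$. If $I'$ contains a neighbor of $j_0$, then $I=I'$ is the only candidate, and it is assigned to $A$. Otherwise, the candidates $I'$ and $I'\cup\{j_0\}$ are assigned to different intervals. This proves the claim.

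Since $(I\sd R)\cap\J_L(A)=I'\sd(R\cap\J_L(A))$, property (I2) for $\Psi_A$ shows that $\Phi_R$ maps the sets assigned to $A$ bijectively onto $A$. Hence (I2) holds.
\end{proof}

\section{Monotone Interpolations}\label{sec:monotone}

The construction in \Cref{prop:exists} treats the two halves of the lattice separately, so it gives no comparison between their outputs. On a congruence uniform lattice, we instead remove the label that was created last.

\subsection{Congruence uniform lattices}

\begin{theorem}\label{thm:monotone}
Every congruence uniform lattice has a monotone interpolation.
\end{theorem}

\begin{proof}
We use induction on $|L|$. If $|L|>1$, write $L=K[C]$, where $K$ is congruence uniform and $C=[a,b]$. Both $K$ and $C$ are congruence uniform and smaller than $L$, so they have monotone interpolations $\Psi_K$ and $\Psi_C$.

Let $j=(a,1)$. By \Cref{lem:labels} and \Cref{thm:DW}(b), the independent sets of $G_L$ that avoid $j$ are the members of $\I(G_K)$. Those that contain $j$ are the sets $I'\cup\{j\}$ with $I'\in\I(G_C)$. For $B\subseteq\J_L$, let $\epsilon(B)=1$ if $j\in B$ and $\epsilon(B)=0$ otherwise. Define
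\[
\Psi(I,B)=\begin{cases}
\lambda_{\epsilon(B)}\bigl(\Psi_K(I,\,B\cap\J_K)\bigr)&\text{if }j\notin I,\\[2pt]
\lambda_{\epsilon(B)}\bigl(\Psi_C(I\setminus\{j\},\,B\cap\J_K(C))\bigr)&\text{if }j\in I.
\end{cases}
\]
Monotonicity in $B$ follows from \eqref{eq:lift} and the monotonicity of $\Psi_K$ and $\Psi_C$.

We check (I1). For $i\in I\setminus\{j\}$, the required inequality holds in $K$ for $\pi(\Psi(I,B))$; here we use \eqref{eq:interval} when $j\in I$. It then holds in $L$ by \eqref{eq:old}. If $j\in I$, then $\Psi(I,B)\in C\times\{\epsilon(B)\}$. This element is at least $(a,1)=j$ when $j\in B$, and it is at most $(b,0)=\kappa_L(j)$ when $j\notin B$.

To check (I2), fix $R$ and let $\epsilon=\epsilon(R)$. If $j\notin I$, then $\epsilon(I\sd R)=\epsilon$, so
\[\Phi_R(I)=\lambda_\epsilon\bigl(\Psi_K(I,\,I\sd(R\cap\J_K))\bigr).\]
By induction, $\Phi_R$ maps these sets bijectively onto $\lambda_\epsilon(K)$. If $I=I'\sqcup\{j\}$, then $\epsilon(I\sd R)=1-\epsilon$, so
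\[\Phi_R(I)=\lambda_{1-\epsilon}\bigl(\Psi_C(I',\,I'\sd(R\cap\J_K(C)))\bigr).\]
By induction, $\Phi_R$ maps these sets bijectively onto $\lambda_{1-\epsilon}(C)$. The two images partition $L$ by \eqref{eq:split}.
\end{proof}

\begin{example}\label{ex:distributive}
Let $L$ be the lattice of order ideals of a poset $P$. Then $\J_L$ may be identified with $P$, and the independent sets are the antichains. If $j$ is maximal in $P$, then $L$ is obtained from the lattice of order ideals of $P\setminus\{j\}$ by doubling the interval of ideals that contain everything below $j$. With these doublings, the recursion above is solved by
\[\Psi(I,B)=\text{the largest order ideal contained in }B\cup\{p\in P:p<i\text{ for some }i\in I\}.\]
Taking $B=I$ gives the ideal generated by $I$, and taking $B=P\setminus I$ gives the largest ideal disjoint from $I$. \Cref{thm:monotone} says that $B=I\sd R$ gives a bijection from antichains to order ideals for every fixed $R\subseteq P$.
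\end{example}

\subsection{A trim lattice with no monotone interpolation}
Let $L$ be the seven-element lattice whose cover relations are
\[\hat0\lessdot p\lessdot r\lessdot t\lessdot\hat1,\qquad\hat0\lessdot q\lessdot t,\qquad p\lessdot s\lessdot\hat1.\]
It is trim but not semidistributive \cite[Figure~1]{DW}. Its pairing sends $p,q,r,s$ to $q,r,s,t$, respectively. The independent sets of $G_L$ are $\emptyset$, the four singletons, $\{p,q\}$, and $\{r,s\}$.

\begin{proposition}\label{prop:counterexample}
The lattice $L$ has no monotone interpolation.
\end{proposition}

\begin{proof}
Suppose $\Psi$ is one. By (I1), if $i\in I\setminus R$, then $\Phi_R(I)\geq i$, and if $i\in I\cap R$, then $\Phi_R(I)\leq\kappa_L(i)$. We use these two rules repeatedly.

First take $R=\{q\}$. The rules prevent any nonempty $I$ from mapping to $q$, so $\Psi(\emptyset,\{q\})=q$. By monotonicity, $\Phi_R(\emptyset)\geq q$ for every $R$ that contains $q$.

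Next take $R=\{p,q\}$. The only set that can map to $p$ is $\{q\}$, and the only sets that can map to $r$ are $\{q\}$ and $\{r\}$. Hence $\Psi(\{r\},\{p,q,r\})=r$. By monotonicity, $\Psi(\{r\},\{q,r\})\leq r$.

Return to $R=\{q\}$. No set containing $q$ or $s$ maps to $t$, and we have just seen that neither $\emptyset$ nor $\{r\}$ does. Hence $\Psi(\{p\},\{p,q\})=t$.

Finally take $R=\{q,s\}$. No set containing $q$, $r$, or $s$ maps to $s$. Also, $\Phi_R(\emptyset)\geq q$ and $\Phi_R(\{p\})=\Psi(\{p\},\{p,q,s\})\geq t$. Thus $s$ is not in the image of $\Phi_R$, which contradicts (I2).
\end{proof}

\section{Boolean Tilings}\label{sec:tilings}

\subsection{The tiling theorem}
Let $L$ be congruence uniform, and fix a monotone interpolation $\Psi$. For $I\in\I(G_L)$ and $B\subseteq\J_L\setminus I$, define the \defn{tile}
\[Q(I,B)=\{\Psi(I,B\cup S):S\subseteq I\}.\]
Tiles are counted with multiplicity, that is, as pairs $(I,B)$. If $I=\D_L(x)$, then \Cref{prop:ends} shows that $x$ is the top of $Q(I,\emptyset)$ and that $\row_L(x)$ is the bottom of $Q(I,\J_L\setminus I)$.

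\begin{theorem}\label{thm:tiling}
Let $L$ be a congruence uniform lattice. Each tile $Q(I,B)$ is an induced copy of $\Bool_{|I|}$, and each element of $L$ lies in exactly $2^{|\J_L|}$ tiles. Consequently, for every $X\subseteq L$,
\begin{equation}\label{eq:average}
\frac{|X|}{|L|}=\mathbb E\,\frac{|X\cap Q|}{|Q|},
\end{equation}
where $Q=Q(\D_L(x),B)$ for a uniformly random $x\in L$ and a uniformly random $B\subseteq\J_L\setminus\D_L(x)$. The rank of $Q$ is $d(x)$.
\end{theorem}

\begin{proof}
The map $S\mapsto\Psi(I,B\cup S)$ is order-preserving by monotonicity. For $i\in I$, property (I1) and the relation $i\not\leq\kappa_L(i)$ show that $i\leq\Psi(I,B\cup S)$ if and only if $i\in S$. Therefore $\Psi(I,B\cup S)\leq\Psi(I,B\cup S')$ implies $S\subseteq S'$. This proves the first claim.

It follows that the number of tiles containing an element $y$ is the number of pairs $(I,B')\in\I(G_L)\times2^{\J_L}$ with $\Psi(I,B')=y$. Substituting $R=I\sd B'$, this is the number of pairs $(I,R)$ with $\Phi_R(I)=y$. By (I2), there is exactly one such pair for each $R$.

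Summing over $y\in X$ and dividing by $2^{|\J_L|}$ gives
\[|X|=\sum_{I\in\I(G_L)}\frac1{2^{|\J_L\setminus I|}}\sum_{B\subseteq\J_L\setminus I}\frac{|X\cap Q(I,B)|}{2^{|I|}}.\]
This is \eqref{eq:average}, because $\D_L\colon L\to\I(G_L)$ is a bijection with $|\D_L(x)|=d(x)$.
\end{proof}

\subsection{Forbidden subposets}
Let $\mathcal P$ be a family of posets. A subset of a poset is \defn{$\mathcal P$-free} if it contains no induced copy of a member of $\mathcal P$. Write $\La(n,\mathcal P)$ for the largest size of a $\mathcal P$-free subset of $\Bool_n$. Forbidding a poset as a weak subposet is a special case, since we may forbid all of its extensions.

\begin{theorem}\label{thm:transfer}
If $L$ is congruence uniform and $X\subseteq L$ is $\mathcal P$-free, then
\[|X|\leq\sum_{x\in L}\frac{\La(d(x),\mathcal P)}{2^{d(x)}}.\]
\end{theorem}

\begin{proof}
A tile $Q$ of rank $n$ is an induced copy of $\Bool_n$, so $|X\cap Q|\leq\La(n,\mathcal P)$. Now apply \eqref{eq:average}.
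\end{proof}

Let $\beta_k(n)$ be the sum of the $k$ largest binomial coefficients $\binom ni$, divided by $2^n$. We use the standard estimates $\beta_1(n)\leq(n+1)^{-1/2}$ and $\beta_1(n)\sim\sqrt{2/(\pi n)}$.

\begin{corollary}\label{cor:sperner}
Let $L$ be congruence uniform, and let $k\geq1$.
\begin{enumerate}[(a)]
\item A subset of $L$ with no chain of $k+1$ elements has size at most $\sum_{x\in L}\beta_k(d(x))$. In particular, \eqref{eq:intro} holds.
\item If $f\colon L\to\mathbb R$ satisfies $f(y)\geq f(x)+1$ whenever $x\lessdot y$, then for every $t\in\mathbb R$,
\[|\{x\in L:t\leq f(x)<t+k\}|\leq\sum_{x\in L}\beta_k(d(x)).\]
\item For each poset $P$, there is a constant $c_P$, independent of $L$, such that every subset of $L$ with no induced copy of $P$ has size at most $c_P\sum_{x\in L}(d(x)+1)^{-1/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Erd\H{o}s \cite{Erdos} proved that a subset of $\Bool_n$ with no chain of $k+1$ elements has size at most $2^n\beta_k(n)$. Methuku and P\'alv\"olgyi \cite{MP} proved that $\La(n,\{P\})\leq c_P2^n\beta_1(n)$. Thus (a) and (c) follow from \Cref{thm:transfer}. The set in (b) has no chain of $k+1$ elements, so (b) follows from (a).
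\end{proof}

Because $G_L$ has few small independent sets, we also obtain a bound that does not mention cover relations.

\begin{corollary}\label{cor:size}
If $L$ is a congruence uniform lattice with $N\geq2$ elements, of which $n$ are join-irreducible, then
\[\width(L)\leq\sqrt N+N\sqrt{\frac{2\log(n+1)}{\log N}}.\]
Thus the width is $o(N)$ along any sequence of such lattices for which $N$ is superpolynomial in $n$.
\end{corollary}

\begin{proof}
Let $r=\log N/(2\log(n+1))$. At most $(n+1)^r=\sqrt N$ subsets of $\J_L$ have size at most $r$, so at most $\sqrt N$ elements have $d(x)\leq r$. Each of these contributes at most $1$ to \eqref{eq:intro}. Every other element contributes at most $r^{-1/2}$.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:boolean}
In $\Bool_n$, the statistic $d$ is concentrated near $n/2$. The right-hand side of \eqref{eq:intro} is therefore $(\sqrt2+o(1))\binom n{\lfloor n/2\rfloor}$. So the summands in \eqref{eq:intro} cannot be improved asymptotically by more than a factor of $\sqrt2$.
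\end{example}

\begin{example}\label{ex:trees}
Let $T_0$ be a point. Let $T_{m+1}$ be obtained from two disjoint copies of $T_m$ by adjoining a new minimum and a new maximum. Then $|T_m|=3\cdot2^m-2$, and the $2^m$ copies of $T_0$ form an antichain. We can pass from $T_m$ to $T_{m+1}$ by doubling each of these points and then doubling each resulting two-element interval. Hence $T_m$ is congruence uniform and has width greater than $|T_m|/3$. This is consistent with \eqref{eq:intro}, since $d(x)\leq2$ on $T_m$.
\end{example}

\begin{example}
The bound \eqref{eq:intro} fails for modular lattices. Let $M_n$ be the lattice of length $2$ with $n$ atoms, and fix $k\geq1$. The $k$-tuples of atoms form an antichain in $M_n^k$, and each has $k$ lower covers. As $n\to\infty$, these tuples make up almost all of the lattice.
\end{example}

\section{Order-Preserving Statistics}\label{sec:statistics}

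For a function $f\colon L\to\mathbb R$, let
\[\|f\|^2=\sum_{x\in L}f(x)^2\quad\text{and}\quad e_L(f)=\sum_{x\lessdot y}(f(y)-f(x)).\]
If $L$ is semidistrim, then $u(\row_L(x))=d(x)$, so
\[e_L(f)=\sum_{x\in L}(d(x)-u(x))f(x)=\sum_{x\in L}d(x)\bigl(f(x)-f(\row_L(x))\bigr).\]
Thus $e_L(f)$ measures how far $f$ falls under rowmotion, with each element weighted by its number of lower covers.

For Boolean lattices, the following theorem is the classical bound on the total influence of a monotone function. It should be compared with the inequality of O'Donnell and Servedio for monotone decision trees \cite{OS}. The proof averages the two decompositions in \eqref{eq:split}.

\begin{theorem}\label{thm:influence}
If $L$ is congruence uniform and $f\colon L\to\mathbb R$ is order-preserving, then
\[e_L(f)\leq\sqrt{2|E(L)|}\;\|f\|.\]
\end{theorem}

\begin{proof}
We use induction on $|L|$, and we write $L=K[C]$. For $x\in K$, let
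\[g(x)=\tfrac12\bigl(f(\lambda_1(x))+f(\lambda_0(x))\bigr)\quad\text{and}\quad\delta(x)=\tfrac12\bigl(f(\lambda_1(x))-f(\lambda_0(x))\bigr).\]
Then $g$ is order-preserving by \eqref{eq:lift}, and $\delta$ is nonnegative and supported on $C$. Let $h$ be the restriction of $g$ to $C$. We have
\[\|f\|^2=\|g\|^2+\|h\|^2+2\|\delta\|^2\quad\text{and}\quad|E(L)|=|E(K)|+|E(C)|+|C|.\]

Consider the three kinds of covers in \Cref{lem:covers}. The cover above $(x,0)$ of the first kind contributes $2\delta(x)$ to $e_L(f)$. The two lifts of a cover $x\lessdot y$ in $C$ together contribute $2(g(y)-g(x))$. The lift of any other cover $x\lessdot y$ of $K$ contributes $g(y)-\delta(y)-g(x)-\delta(x)\leq g(y)-g(x)$. Therefore
\begin{align*}
e_L(f)&\leq e_K(g)+e_C(h)+2\sum_{x\in C}\delta(x)\\
&\leq\sqrt{2|E(K)|}\,\|g\|+\sqrt{2|E(C)|}\,\|h\|+\sqrt{2|C|}\cdot\sqrt2\,\|\delta\|,
\end{align*}
by induction and the Cauchy--Schwarz inequality. A second application of Cauchy--Schwarz bounds the last expression by $\sqrt{2|E(L)|}\,\|f\|$.
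\end{proof}

\begin{corollary}\label{cor:variance}
Let $L$ be congruence uniform.
\begin{enumerate}[(a)]
\item If $f(y)\geq f(x)+1$ whenever $x\lessdot y$, then the variance of $f$ under the uniform distribution on $L$ is at least $|E(L)|/(2|L|)$.
\item At most $\sqrt{|E(L)|\,|L|/2}$ cover relations join an order ideal of $L$ to its complement.
\end{enumerate}
\end{corollary}

\begin{proof}
Adding a constant to $f$ does not change $e_L(f)$. For (a), subtract the mean of $f$ and use $e_L(f)\geq|E(L)|$. For (b), let $f$ be $-\frac12$ on the ideal and $\frac12$ elsewhere.
\end{proof}

The rank function of $\Bool_n$ has variance $n/4$, and $|E(\Bool_n)|=n2^{n-1}$. Hence the constants in \Cref{thm:influence} and \Cref{cor:variance}(a) are optimal.

\section{Simple Polytopes}\label{sec:polytopes}

Orient the graph of a simple $n$-dimensional polytope by a linear functional that is nonconstant on every edge. Let $P$ be the poset on the vertices generated by this orientation. Following Hersh \cite{Hersh}, we say that $P$ has the \defn{Hasse diagram property} if every edge is a cover relation. In this case, $d(x)+u(x)=n$ for all $x\in P$.

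The poset of regions of a simplicial arrangement of rank $n$ arises in this way from the dual zonotope \cite{BEZ}. It is a semidistributive lattice, but it need not be congruence uniform \cite{Reading}. For these posets, a variant of Lubell's random chain argument \cite{Lubell} removes the factor of $\sqrt2$ in \Cref{ex:boolean}. We assume the Hasse diagram property throughout this section.

\begin{lemma}\label{lem:lipschitz}
If $x\lessdot y$ in $P$, then $d(x)\geq d(y)-1$.
\end{lemma}

\begin{proof}
The $2$-faces containing the edge $xy$ pair the other edges at $y$ bijectively with the other edges at $x$. Suppose an edge going down from $y$ were paired with an edge going up from $x$. Then $x$ and $y$ would be the minimum and maximum of the corresponding polygon. The rest of its boundary would be an increasing path from $x$ to $y$ of length at least $2$, contradicting $x\lessdot y$.
\end{proof}

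\begin{theorem}\label{thm:lym}
Every antichain $A\subseteq P$ satisfies
\[\sum_{x\in A}\binom n{d(x)}^{-1}\leq\frac{|P|}{2^n}.\]
In particular, $\width(P)\leq\beta_1(n)|P|$, and equality holds for the cube.
\end{theorem}

\begin{proof}
From each $z\in P$, start an upward walk that repeatedly moves to a uniformly random upper cover and disappears after reaching the maximum. Let $a_m(y)$ be the expected number of walks that are at $y$ after exactly $m$ steps. Put
\[r_m(d)=\binom n{d-m}\Big/\binom nd.\]
This equals $\prod_{i=0}^{m-1}\frac{d-i}{n-d+1+i}$ if $m\leq d$, and it is $0$ otherwise. So $r_m$ is nondecreasing on $\{0,\dots,n\}$.

We claim that $a_m(y)\geq r_m(d(y))$. This is clear if $m=0$ or $d(y)=0$. Otherwise, let $d=d(y)$. By induction on $m$ and \Cref{lem:lipschitz},
\[a_m(y)=\sum_{x\lessdot y}\frac{a_{m-1}(x)}{n-d(x)}\geq\frac{d}{n-d+1}\,r_{m-1}(d-1)=r_m(d).\]
Now start a downward walk from each $z$ as well. By the dual argument, the expected number of downward walks at $y$ after $m$ steps is at least $\binom n{d(y)+m}/\binom n{d(y)}$.

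The two walks from $z$ together form a chain. Summing over the position of $y$ relative to $z$, we see that the expected number of these $|P|$ chains that contain $y$ is at least $2^n/\binom n{d(y)}$. Each chain meets $A$ at most once, and the result follows.
\end{proof}

\section{Further Directions}\label{sec:further}

\subsection{Beyond congruence uniform lattices}
\Cref{prop:counterexample} rules out monotone interpolations on general semidistrim lattices, but it does not rule out their consequences. A tiling requires monotonicity only in the labels that belong to $I$, and it requires (I2) only on average over $R$.

\begin{question}
Do \eqref{eq:intro} and \Cref{thm:influence} hold for every semidistrim lattice? Do they hold for every semidistributive lattice?
\end{question}

\begin{question}
Which semidistrim lattices have a monotone interpolation? Must such a lattice be semidistributive?
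\end{question}

\subsection{The optimal constant}
The average rank of our tiles is half the average degree of the Hasse diagram. This accounts for the loss in \Cref{ex:boolean}. No such loss occurs in \Cref{thm:influence} or \Cref{thm:lym}.

\begin{question}
Suppose that $L_1,L_2,\dots$ are congruence uniform and that all but a vanishing proportion of the elements of $L_k$ have $(1+o(1))k$ lower covers. \Cref{cor:sperner} shows that $\width(L_k)/|L_k|\leq(1+o(1))\sqrt{2/(\pi k)}+o(1)$. Can the main term be replaced by $1/\sqrt{\pi k}$, its value for $\Bool_{2k}$?
\end{question}

\end{document}
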